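\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}}{\hfill$\square$\medskip}
\newcommand{\step}[2]{\smallskip\noindent{\em #1 step.} #2\par\noindent}

\newcommand{\M}{\mathscr{M}}
\newcommand{\wM}{\widetilde{\mathscr{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
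\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Cubic surfaces with prescribed Galois group]{Local conditions and rational points in the inverse Galois problem for cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quotients of the moduli space of marked cubic surfaces by the subgroups $G$ of $W(E_6)$. For every $G$ and over every number field, we show that the Brauer--Manin obstruction is the only obstruction to weak approximation on the quotient. Thus a cubic surface with Galois group $G$ may be chosen close to given local surfaces. As an application, $G$ occurs for a cubic surface over $\Q$ without rational points if and only if all its orbits on the 27 lines have length divisible by three. We also determine the Galois actions that occur for cubic surfaces with a Brauer--Manin obstruction to the Hasse principle.
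\end{abstract}

\maketitle

\section*{Introduction}

The 27 lines on a smooth cubic surface $C$ over a field $K$ are usually defined only over an extension of $K$. Once they are labelled, the Galois action on them is a homomorphism $\rho\colon\Gal(\overline K/K)\to W$ to the Weyl group $W=W(E_6)$. We call its image the {\em Galois group of\/} $C$. There are 350 conjugacy classes of subgroups in $W$.

A.-S.~Elsenhans and J.~Jahnel \cite{EJ3} proved that all 350 classes occur over $\Q$. Their last examples came from a search for rational points on twists of Coble's model of the moduli scheme of marked cubic surfaces. Over finite fields, the problem was settled by D.~Loughran and A.~Trepalin \cite{LT}.

There is also a uniform construction, which goes back to T.~Shioda \cite{Sh} and is recalled in \ref{cusp}. It blows up six points on a cuspidal cubic and realizes any given $\rho$ over a number field. However, the cusp is always a rational point on the resulting surface. In this article, we ask how much of the arithmetic of $C$ may be prescribed together with its Galois group.\bigskip

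\noindent{\bf Local conditions.}
For $G\subseteq W$, let $\M_G$ be the quotient by $G$ of the moduli scheme of marked cubic surfaces without automorphisms. Its rational points give cubic surfaces whose Galois group is contained in $G$.

\begin{theo}\label{A}
Let $K$ be a number field and $G$ any subgroup of $W(E_6)$.

{\rm a)} The $K$-rational points on $\M_G$ with Galois group exactly $G$ are dense in the Brauer--Manin set of $\M_G$.

{\rm b)} There is a finite set $\Sigma_0$ of places with the following property. Let $\Sigma$ be a finite set of places disjoint from $\Sigma_0$. For $v\in\Sigma$, let $f_v$ be a cubic form over $K_v$ defining a smooth surface whose Galois group is conjugate to a subgroup of $G$. Then there is a cubic form over $K$, arbitrarily close to all the $f_v$, that defines a smooth surface with Galois group $G$.
\end{theo}

The theorem of Elsenhans and Jahnel is the case $K=\Q$, $\Sigma=\emptyset$ of b). Part a) includes Colliot-Th\'el\`ene's conjecture on rational points for the fourfolds $\M_G$. One cannot always take $\Sigma_0=\emptyset$, because $W$ has elements of order eight and Wang's counterexample to Grunwald's statement applies.

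The proof rests on birational models adapted to the maximal subgroups of $W$. Three of them are classical. For the two maximal subgroups of index 40, we derive suitable models from Coble's equations. The models are then combined with theorems of Harari, Harpaz--Wittenberg and Demeio on fibrations and descent, and with the recent solution of Noether's problem for $A_6$.\bigskip

\noindent{\bf An application.}
Theorem \ref{A} decides which Galois groups force a rational point.

\begin{theo}\label{B}
Let $K$ be $\Q$ or, more generally, a number field of degree prime to three. For a subgroup $G\subseteq W(E_6)$, the following are equivalent.

{\rm i)} Some smooth cubic surface over $K$ with Galois group $G$ has no $K$-rational point.

{\rm ii)} Every orbit of $G$ on the 27 lines has length divisible by three.

\noindent
In this case, such surfaces are Zariski dense in the moduli scheme.
\end{theo}

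The substance is that ii) implies i). The other implication is an easy case of the Cassels--Swinnerton-Dyer conjecture, now proved for cubic surfaces in \cite{AS}.\bigskip

\noindent{\bf The Hasse principle.}
The first cubic surface violating the Hasse principle is due to Swinnerton-Dyer \cite{SD1}. Elsenhans and Jahnel showed that such surfaces are Zariski dense in the moduli scheme \cite{EJ4}. They also found that exactly 17 classes of subgroups lead to a Brauer class of order three \cite{EJ2}. We show that each of the 17 classes carries counterexamples, even when the field of definition of the lines is prescribed. Write $\Pi$ for the geometric Picard lattice of a cubic surface.

\begin{theo}\label{C}
Let $K$ be a number field and $\rho\colon\Gal(\overline K/K)\to W(E_6)$ a continuous homomorphism with image $G$. The following are equivalent.

{\rm i)} Some smooth cubic surface over $K$ with Galois action $\rho$ has points everywhere locally and an empty Brauer--Manin set.

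{\rm ii)} The order of $H^1(G,\Pi)$ is divisible by three.

\noindent
In this case, such surfaces are Zariski dense in the moduli scheme.
\end{theo}

Here, the necessity of ii) is due to Swinnerton-Dyer \cite{SD2}. For the converse, we start with a surface that has a rational point. Its lines meet a plane section in 27 points, and we replace each of these by its tangential point on that curve. This defines a second surface with the same Galois action, and the two Brauer classes can be compared along the common curve.\bigskip

\noindent
{\bf What remains open.}
Theorem \ref{A} prescribes $G$, but not $\rho$. We prove the analogue for fixed $\rho$ only when a line, a triangle or a double-six is stabilized (Proposition \ref{twists}). We do not know whether Theorem \ref{B} holds over all number fields, although it does for groups containing an element of type $2A_2$. Finally, Theorem \ref{C} describes all Galois actions for which the Hasse principle can fail only if the Brauer--Manin obstruction is the only one on cubic surfaces, as is conjectured.

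\section{Marked cubic surfaces and their plane sections}

\begin{ttt}
Let $\Pi=\Z h\oplus\Z e_1\oplus\dots\oplus\Z e_6$ with its usual intersection form, $\kappa=3h-\sum e_i$, and $\Lambda=\kappa^\perp$. Up to sign, $\Lambda$ is the root lattice $E_6$. Pairs $\pm\alpha$ of roots correspond to double-sixes. A {\em marking\/} of a smooth cubic surface is an isometry from $\Pi$ to its geometric Picard group that sends $\kappa$ to the anticanonical class.

Marked surfaces have a fine moduli scheme $\wM$ over $\Q$, on which $W$ acts. The twist $\wM_\rho$ by a homomorphism $\rho$ classifies surfaces with Galois action $\rho$, see \cite[Sections 1 and 4]{EJ3}. Let $\wM^\circ$ be the open set where $W$ acts freely, and put $\M_G=\wM^\circ/G$. The universal family descends to $\M_G$. A point on $\M_G$ is a surface without automorphisms, together with a Galois invariant $G$-orbit of markings.
\end{ttt}

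\begin{ttt}\label{grid}
Fix a root subsystem $R=R_1\perp R_2\perp R_3$ of type $3A_2$. We use the same letters for root systems and the lattices they span. There are minimal weights $\omega_{i,j}$ of $R_i$, indexed by $j\in\F_3$ and with $\sum_j\omega_{i,j}=0$, such that the roots outside $R$ are the $\pm\alpha_a$ for
$$\alpha_a=\omega_{1,a_1}+\omega_{2,a_2}+\omega_{3,a_3}\qquad(a\in\F_3^3),$$
and the lines are the classes $\kappa/3+\omega_{i,j}-\omega_{i+1,j'}$, with $i$ taken modulo 3. Thus the lines form three $3\times3$ grids. Two lines of one grid are skew exactly when they share a row or a column. The 45 triangles are the 18 transversals of the grids and 27 triangles having one side in each grid.

The group $W(R)=S_3^3$ acts by the substitutions $a_i\mapsto\pm a_i+b_i$. Let $A\cong\F_3^3$ be its subgroup of translations. It permutes the last 27 triangles simply transitively. Up to $\pm1$, the normalizer $N(R)$ is generated by $W(R)$ and the permutations of the index $i$. A Sylow 3-subgroup of $W$ is $A\rtimes\Z/3$, where $\Z/3$ permutes the grids cyclically.

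Every element of order three is conjugate to some $b\in A$. It is of {\em type\/} $A_2$, $2A_2$ or $3A_2$ according as $b$ has one, two or three non-zero coordinates. Type $A_2$ fixes nine lines and has skew triples as its other orbits. The other two types fix no line, and all orbits are triangles precisely for type $3A_2$. We put $\sigma=(1,1,1)\in A$ and write $N(\sigma)$ for the normalizer of $\langle\sigma\rangle$.

Let $W'\subset W$ be the simple subgroup of index two. By \cite{At}, every subgroup other than $W$ and $W'$ stabilizes a line, a double-six or a triangle, or is conjugate to a subgroup of $N(R)$ or $N(\sigma)$. These five maximal subgroups are $W(D_5)$, $S_6\times\Z/2$, and three groups of order prime to five. The group $N(\sigma)$ is an extension of $\GL_2(\F_3)$ by a non-abelian group $H$ of order 27 with centre $\langle\sigma\rangle$. It acts on $H/\langle\sigma\rangle\cong\F_3^2$ in the natural way.
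\end{ttt}

\begin{lem}\label{groups}
Let $G\ne W,W'$ be a subgroup of $W$.

{\rm i)} If $9\nmid\#G$, then $G$ stabilizes a line or a double-six, or has a triangle as an orbit.

{\rm ii)} In any case, $G$ stabilizes a line, a double-six or a triangle, or a conjugate of $G$ contains $\langle\sigma\rangle$ or $A$ as a normal subgroup.
\end{lem}

\begin{pf}
i) By the list above, we may assume $5\nmid\#G$. A Sylow 2-subgroup of $G$ fixes a line, whose orbit under $G$ has length one or three. An orbit of length three is a triangle or a skew triple. The roots orthogonal to a skew triple form a system $A_2\perp A_1$, and the factor $A_1$ gives an invariant double-six.

ii) We may assume that $9\mid\#G$ and that $G$ lies in $N(\sigma)$ or $N(R)$. Suppose $G\subseteq N(\sigma)$ and $\sigma\notin G$. Then $G\cap H$ has order three, so $G$ stabilizes a one-dimensional subspace of $\F_3^2$. Hence it normalizes a Sylow 3-subgroup of $W$, and also the unique abelian subgroup of order 27 therein. So we may assume $G\subseteq N(R)$.

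Put $B=G\cap A\ne0$. We are done if $B=A$, or if $B$ contains exactly one subgroup of type $3A_2$. Suppose that $G$ permutes the $R_i$ transitively. After changing signs of coordinates, $B$ is invariant under the cyclic shift. So it is $\langle\sigma\rangle$, the plane $b_1+b_2+b_3=0$, or $A$, and we are done.

Otherwise, $G/B$ is a 2-group and we may assume that $B$ is a plane. If its equation involves all three coordinates, we are done again. If the equation is $b_i=0$, then $B$ fixes exactly three double-sixes. If it is $b_i=\pm b_j$, then $B$ fixes exactly three triangles. In both cases, the 2-group $G/B$ fixes one of the three.
\end{pf}

\begin{ttt}\label{period}
We recall how a cubic surface is recovered from a plane section \cite{Me,FM}. Let $Z$ be a geometrically integral plane cubic. A {\em period map\/} is a homomorphism $\varphi$ from $\Pi$ to the geometric Picard group of $Z$ with $\deg\varphi(D)=D\cdot\kappa$. Embed $Z$ in $\bP^2$ by $\varphi(h)$ and blow up the points $\varphi(e_1),\dots,\varphi(e_6)$ successively.

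The anticanonical model $C(Z,\varphi)$ is a cubic surface with at most rational double points. It contains $Z$ as a plane section in its smooth locus. Its singular points correspond to the irreducible components of the system of roots in $\ker\varphi$. Every smooth marked surface with an integral plane section $Z$ arises in this way, $\varphi$ being the restriction to $Z$. Up to a translation of $Z$, the map $\varphi$ is determined by $\varphi|_\Lambda$.

The construction works in families, and composing $\varphi$ with an element of $W$ changes only the marking. So, if $\varphi$ is Galois equivariant with respect to $\rho$, then $Z\subset C(Z,\varphi)$ is defined over the ground field. If the surface is smooth, its Galois action is $\rho$.
\end{ttt}

\begin{ttt}\label{cusp}
Let $Z_0$ be the cuspidal cubic, with flex $O$ and $\Pic^0Z_0=\mathbb G_a$. Let $\fh$ be the six-dimensional space of linear forms $u$ on $\Pi$ with $u(\kappa)=0$. Put
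$$\varphi_u(D)=(D\cdot\kappa)\,O+u(D),\qquad C_u=C(Z_0,\varphi_u),$$
and let $P_u\in C_u$ be the cusp of $Z_0$. Scaling $u$ does not change $C_u$. The rule $u\mapsto C_u$ is a dominant $W$-equivariant rational map from $\fh$ to $\wM$. The twist $\fh_\rho$ is again a vector space. Hence, in characteristic zero, $\wM_\rho$ has a Zariski dense set of rational points.
\end{ttt}

\section{Two quotients of Coble's gamma variety}

\begin{ttt}
For each of the 40 subsystems of type $3A_2$, the product of its nine positive roots is a polynomial on $\fh$. Up to signs and a common factor, these are the pull-backs of Coble's 40 irrational invariants \cite{CGL}. They span a ten-dimensional space $V$ and embed $\wM$ into $\bP^9$, see \cite{Co,CGL} and \cite[Section 2]{EJ3}. Thus the function field of $\wM$ is generated by the quotients of elements of $V$. We work over $F=\Q(\zeta)$, where $\zeta$ is a primitive third root of unity.

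Put $\beta_{i,j}=\omega_{i,j+1}-\omega_{i,j-1}$ and let $\delta_1,\delta_2,\delta_3$ be the standard basis of $\F_3^3$. For $\eps\in\{\pm1\}^3$, $j\in\F_3$ and $b\in\F_3^3$, the 40 products are
$$t=\prod_{i,j}\beta_{i,j},\qquad g_{\eps,j}=g_{-\eps,-j}=\prod_{\eps\cdot a=j}\alpha_a,\qquad \gamma_b=\prod_{i=1}^3\beta_{i,b_i}\alpha_{b+\delta_i}\alpha_{b-\delta_i}.$$
Comparing factors, one sees that
\begin{equation}\label{cubic}
\gamma_0\,\gamma_\sigma\,\gamma_{-\sigma}=t\,g_{\sigma,1}\,g_{\sigma,-1}.
\end{equation}
\end{ttt}

\begin{ttt}
Define $s_\eps$ and $x_\eps$ by $g_{\eps,j}=s_\eps+\zeta^jx_\eps+\zeta^{-j}x_{-\eps}$. Then $x_{-\eps}$ is the complex conjugate of $x_\eps$, and $x_\eps\neq0$ since the three $g_{\eps,j}$ are distinct. An element $b\in A$ fixes $t$ and $s_\eps$ and multiplies $x_\eps$ by $\zeta^{\eps\cdot b}$. The reflection $r_i\colon a_i\mapsto-a_i$ sends $t$ to $-t$ and changes the sign of $\eps_i$ in $s_\eps$ and $x_\eps$.

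On the subspace where $R_2$ and $R_3$ vanish, $t$ is zero and all $g_{\eps,j}$ restrict to the same non-zero polynomial. Hence $t$, any one $s_\eps$, and the eight $x_\eps$ form a basis of $V$, and $s_\eps-s_{\eps'}$ is a multiple of $t$. This difference is fixed by $r_1r_2r_3$, so it is zero. We write $s$ for the common value of the $s_\eps$.

Put $\eps^0=\sigma$, $\eps^1=(1,-1,-1)$, $\eps^2=(-1,1,-1)$, $\eps^3=(-1,-1,1)$ and
$$x_i=x_{\eps^i},\qquad y_i=x_{-\eps^i},\qquad p_i=x_iy_i,\qquad P=p_0+p_1+p_2+p_3.$$
The only linear relation between the $\eps^i$ over $\F_3$ is $\sum\eps^i=0$. The products $r_ir_j$ fix $s$ and $t$ and permute the four indices transitively.
\end{ttt}

\begin{lem}\label{pencil}
The $p_i$ are distinct. There is a non-zero purely imaginary multiple $\tau$ of $t$ such that the polynomials
\begin{align*}
q_+(T)&=T^2-\tfrac12(\tau^2+P+3s\tau)\,T+y_0y_1y_2y_3,\\
q_-(T)&=T^2-\tfrac12(\tau^2+P-3s\tau)\,T+x_0x_1x_2x_3
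\end{align*}
satisfy $q_+(p_i)=-\tau y_i^3$ and $q_-(p_i)=\tau x_i^3$ for all $i$. Consequently,
\begin{equation}\label{quartic}
\prod_{i=0}^3(T-p_i)=q_+(T)\,q_-(T)+\tau^2T^3.
\end{equation}
\end{lem}

\begin{pf}
Take a general real point with $\alpha_0=\alpha_\sigma=\alpha_{-\sigma}=0$. There, $g_{\eps^i,j}=0$ for $i\ne0$ and all $j$, while $g_{\sigma,0}=0\ne g_{\sigma,1}$. Hence $p_1=p_2=p_3=0\ne p_0$ at this point. By symmetry, the $p_i$ are distinct.

Each $r_i$ sends $\gamma_0$ to $-\gamma_0$. Therefore $\gamma_0=c_1t+c_2\sum_\eps\eps_1\eps_2\eps_3\,x_\eps$, with $c_1$ real and $c_2\neq0$ purely imaginary. Put $\tau=c_1t/c_2$, $\lambda=t/c_2^3$, and
$$m=\tau+x_0-y_0,\qquad X=x_1+x_2+x_3,\qquad Y=y_1+y_2+y_3.$$
Then $\gamma_{k\sigma}=c_2(m+\zeta^{-k}X-\zeta^kY)$, and \eqref{cubic} becomes
$$m^3+X^3-Y^3+3mXY=\lambda\,(s^2+x_0^2+y_0^2-sx_0-sy_0-p_0).$$
We decompose this identity according to the characters of $A$. The invariant part is
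$$(\lambda-9\tau)\,p_0=\lambda s^2-\tau^3-3\tau P-\sum_{i=0}^3(x_i^3-y_i^3).$$
The right hand side is symmetric in the four indices. As $p_0\ne p_1$, it follows that $\lambda=9\tau$. In particular, $\tau\ne0$. The part belonging to the character of $x_0$ is
$$3\tau^2x_0+3\tau y_0^2-3x_0p_0-6y_1y_2y_3+3x_0(P-p_0)=9\tau(y_0^2-sx_0).$$
Multiplication by $y_0/6$ gives $q_+(p_0)=-\tau y_0^3$. The other formulas follow by applying the group generated by the $r_i$. Finally, both sides of \eqref{quartic} are monic quartics that vanish at the four $p_i$.
\end{pf}

\begin{prop}\label{quot}
{\rm i)} The quotient $\wM/\langle\sigma\rangle$ is birational over $F$ to $\bP^2\times\bP^2$, in such a way that $N(\sigma)$ and $\Gal(F/\Q)$ act biregularly. It is rational over $\Q$.

{\rm ii)} The quotient $\wM/A$ is birational over $F$ to $\bP^4$, in such a way that $N(R)$ and $\Gal(F/\Q)$ act biregularly.
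\end{prop}

\begin{pf}
The field $F(\wM)^A$ is generated by $s/\tau$, the $p_i/\tau^2$, the $x_i^3/\tau^3$, and $x_0x_1x_2x_3/\tau^4$. Let $\mathscr F$ be the field generated over $F$ by $\tau^2$, the $p_i$, and the coefficients of $q_\pm$. By Lemma \ref{pencil}, $F(\wM)^A$ is the subfield of homogeneous elements of degree zero in $\mathscr F$. In particular, $\mathscr F$ has transcendence degree five.

i) Let $\mathscr K$ be the field generated by the $x_i/x_j$ and $y_i/y_j$ for $1\le i,j\le3$. Then $\mathscr K(p_1)$ contains $p_1,p_2,p_3$ and the ratios of the values of $q_\pm$ at these three points. By interpolation, it contains the coefficients of the monic polynomials $q_\pm$. By \eqref{quartic}, it contains $\tau^2$ and $p_0$, too. Hence $\mathscr K\supseteq F(\wM)^A$.

The subgroup of $A$ fixing $\mathscr K$ is $\langle\sigma\rangle$, so $\mathscr K=F(\wM)^{\langle\sigma\rangle}$. Thus $((x_1:x_2:x_3),(y_1:y_2:y_3))$ is birational on the quotient. The $x_i$ and the $y_i$ with $i\neq0$ span the two non-trivial eigenspaces of $\sigma$ in $V$. These are permuted by $N(\sigma)$ and interchanged by complex conjugation. In particular, the quotient is birational over $\Q$ to the Weil restriction of $\bP^2_F$.

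ii) Put $z_i=1/p_i$ and $\tilde q_\pm(U)=U^2q_\pm(1/U)/q_\pm(0)$. The $\tilde q_\pm$ are monic, and \eqref{quartic} reads
$$\prod_{i=0}^3(U-z_i)=\tilde q_+(U)\,\tilde q_-(U)+\mu U,\qquad\mu=\tau^2z_0z_1z_2z_3.$$
Let $\bar z$ be the mean of the $z_i$ and write $\tilde q_+-\tilde q_-=d_1(U-\bar z)+d_0$. We claim that $d_0$, $d_1$ and the $z_i-\bar z$ generate $\mathscr F$. Indeed, expand the identity in powers of $U-\bar z$. The coefficients of the third and second powers determine $\tilde q_++\tilde q_-$ as a polynomial in $U-\bar z$. The other two then determine $\mu$ and $\mu\bar z$. This gives $\bar z$, the $p_i$, $q_\pm$ and $\tau^2$.

It follows that $z_1-\bar z$, $z_2-\bar z$, $z_3-\bar z$, $d_1$, $d_0/d_1$ are algebraically independent generators of $\mathscr F$. They are homogeneous of the same degree, so they define a birational map from $\wM/A$ to $\bP^4$. The elements of $W(R)$, the permutations of the $R_i$, and complex conjugation permute the $p_i$ and either fix or interchange $q_+$ and $q_-$. Hence they preserve the span of the five generators.
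\end{pf}

\section{Twisting and descent}

\begin{ttt}\label{tools}
Let $X$ be a smooth, geometrically unirational variety over a number field $K$. Its {\em Brauer--Manin set\/} consists of the points in $\prod_vX(K_v)$ that are orthogonal to the unramified Brauer group. As that group is finite modulo constants, the set is open and is defined by conditions at finitely many places. We say that $X$ satisfies (BM) if $X(K)$ is dense in it. This property depends only on the stable birational class of $X$. We use three known results.

i) Homogeneous spaces of connected linear groups with connected stabilizers satisfy (BM) \cite{Bo}. This covers tori and the forms of $\bP^4$, of $\bP^2\times\bP^2$, and of Grassmannians.

ii) Let $Y\to X$ be a torsor under a torus or under a finite solvable group, with $Y$ geometrically integral and geometrically unirational. If all twists of $Y$ satisfy (BM), then so does $X$. For tori, this is due to Harpaz and Wittenberg \cite[Corollaire 2.2]{HW}. For solvable groups, it is due to Demeio \cite[Theorem 4.3]{De}.

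iii) Let $X\to B$ be a smooth morphism to a $K$-rational variety, with geometrically rational generic fibre and a rational section. If the fibres above the $K$-points of a dense open subset satisfy (BM), then so does $X$. This is due to Harari \cite[Th\'eor\`eme 4.3.1]{Ha}.
\end{ttt}

\begin{prop}\label{twists}
If the image of $\rho$ stabilizes a triangle, a line or a double-six, then $\wM_\rho$ satisfies {\rm (BM)}.
\end{prop}

\begin{pf}
In the first two cases, we use periods of anticanonical cycles, following Looijenga \cite{Lo} and Naruki \cite{Na}. Let $Z$ be the triangle and $\Lambda_Z\subset\Pi$ the lattice orthogonal to its sides. Restriction gives a homomorphism $\Lambda_Z\to\Pic^0Z\cong\Gm$, and hence a rational map from $\wM$ to $\Hom(\Lambda_Z,\Gm)$.

This map is birational. Indeed, we may take $Z$ to be the strict transform of the coordinate triangle in $\bP^2$, with two blown-up points on each side. Such configurations form $\Gm^6$ modulo the diagonal torus of $\bP^2$, and the periods are, up to sign, the invariant monomials. The stabilizer of the triangle acts on $\Hom(\Lambda_Z,\Gm)$ through its action on $\Lambda_Z$, composed with inversion if it reverses the orientation of $Z$. So $\wM_\rho$ is birational to a torus.

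If a line is stabilized, choose a general point on it. The tangent plane there cuts out a cycle $Z$ consisting of the line and a conic, and the chosen node orients $Z$. In $\bP^2$, this is a line through two of the six points and a conic through the other four. The same argument shows that the universal line over $\wM_\rho$ is birational to a torus of dimension five. Thus $\wM_\rho$ is stably birational to a torus.

For a double-six, write $\wM$ as the quotient of an open subset of the Grassmannian ${\rm Gr}(3,6)$ by $\Gm^6/\Gm$. The group $S_6$ permutes the coordinates. Interchanging the two sixers is Coble's association \cite{DO}, which sends a subspace to its orthogonal complement and inverts the torus. Hence there is a torsor under a torus over $\wM_\rho$, all of whose twists are open in forms of ${\rm Gr}(3,6)$. Apply \ref{tools}.i) and ii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{A}]
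The first three steps show that $\M_G$ satisfies (BM).

\step{First}{The groups $W$ and $W'$.}
Clebsch's invariants $I_8,I_{16},I_{24},I_{32},I_{40}$ identify $\M_W$ birationally with $\bP(1,2,3,4,5)$. The double cover $\M_{W'}$ is given by $w^2=-3\Delta$ \cite[Theorem 2.12]{EJ1}, where
$$\Delta=(I_8^2-64I_{16})^2-2^{11}(8I_{32}+I_8I_{24})$$
is the discriminant \cite{Ed}. This equation may be solved for $I_{32}$. So both varieties are rational.

\step{Second}{Solvable groups.}
If $G$ stabilizes a line, a double-six or a triangle, apply \ref{tools}.ii) to $\wM^\circ\to\M_G$, using Proposition \ref{twists}. Otherwise, by Lemma \ref{groups}, we may assume that $N=\langle\sigma\rangle$ or $N=A$ is a normal subgroup of $G$. By Proposition \ref{quot}, each twist of the $G/N$-torsor $\M_N\to\M_G$ is birational to a form of $\bP^2\times\bP^2$ or $\bP^4$. So \ref{tools}.ii) applies again.

\step{Third}{The remaining groups.}
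Now $G$ is a non-solvable subgroup of $S_6\times\Z/2$ or $W(D_5)$. As an abstract group, it is one of $A_5,S_5,A_6,S_6$, the product of one of these with $\Z/2$, or $(\Z/2)^4\rtimes\Gamma$ for $\Gamma=A_5$ or $S_5$.

In each case, the quotient of a faithful representation by $G$ is stably rational. This is classical for $S_n$, due to Maeda for $A_5$ \cite{Ma}, and recent for $A_6$ (see \cite{Sc} and, over arbitrary fields, \cite{NA}). The property passes to direct products. For the last two groups, take the standard representation with coordinates $\xi_1,\dots,\xi_5$ and put $\nu=\sum\xi_i^2$. The invariant field of $(\Z/2)^4$ is generated by the $\xi_i^2/\nu$ and the $\Gamma$-invariant element $\xi_1\cdots\xi_5/\nu^2$. So it is $\Gamma$-isomorphic to $K(\xi_1^2,\dots,\xi_5^2)$, which reduces the claim to $\Gamma$.

Let $\fh^\circ\subset\fh$ be the complement of the root hyperplanes and $X=(\wM^\circ\times\fh^\circ)/G$. This is an open subset of a vector bundle over $\M_G$. The fibres of $X\to\fh^\circ/G$ are twists $\wM^\circ_\rho$, which satisfy (BM) by Proposition \ref{twists}. The map $u\mapsto C_u$ gives a rational section. After multiplying both sides by an affine space, we may apply \ref{tools}.iii).

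\step{Fourth}{The Galois group.}
Take a point in the Brauer--Manin set and a finite set of places at which it is to be approximated. For each $g\in G$, choose a further finite place $v_g$ that plays no role in the Brauer--Manin condition. By \ref{cusp}, there is a point in $\M_G(K_{v_g})$ whose Galois action is unramified with Frobenius $g$. We use it as the component at $v_g$. A sufficiently close rational point has a Galois group that is contained in $G$ and meets all its conjugacy classes. This group is $G$, which proves a).

For b), let $\Sigma_0$ be the set of places entering the Brauer--Manin condition. A small perturbation of $f_v$ preserves the Galois action and removes all automorphisms. It then defines a point in $\M_G(K_v)$. As $\M_G(K)\ne\emptyset$, these points extend to a point in the Brauer--Manin set. Approximate it by a). The universal family is Zariski locally given by a cubic form. So we obtain a form over $K$ that is close to each $f_v$ after scaling and a linear substitution over $K_v$. Weak approximation on $\Gm\times\GL_4$ completes the proof.
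\end{pf}

\section{An application to cubic surfaces without rational points}

\begin{ttt}
Let $L/k$ be a cyclic cubic extension in characteristic zero and $c\in k^*$ with $108c^2\ne1$. Consider the surface in $\bP(L\oplus k)$ given by
\begin{equation}\label{norm}
\N_{L/k}(\ell)=c\,w\,\big(w^2-(\Tr_{L/k}\ell)^2\big).
\end{equation}
Its shape is modelled on Swinnerton-Dyer's example \cite{SD1}. Put $f(U)=U^3-U+4c$.
\end{ttt}

\begin{lem}\label{type}
The surface \eqref{norm} is smooth. If $f$ splits over $k$, its Galois group is generated by an element of type $2A_2$. If $L$ is the splitting field of $f$, it is generated by an element of type $3A_2$.
\end{lem}

\begin{pf}
Let $X_1,X_2,X_3$ be the conjugates of $\ell$ and $T$ their sum. At a singular point, $X_iX_j=-2cwT$ for $i\ne j$ and $T^2=3w^2$. If $wT=0$, all coordinates vanish. Otherwise $X_i=T/3$, which leads to $108c^2=1$.

Nine lines are given by the vanishing of one $X_i$ and one of $w$, $w-T$, $w+T$. For a root $U$ of $f$, put
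$$m_1(U)=-Uw,\quad m_2(U)=\tfrac12(U-1)(w-T),\quad m_3(U)=\tfrac12(U+1)(w+T).$$
These forms have sum $T$ and product $cw(w^2-T^2)$. So the other 18 lines are given by $X_i=m_{\pi(i)}(U)$ for $\pi\in S_3$.

In both cases of the lemma, all lines are defined over $L$, and a generator of $\Gal(L/k)$ fixes none of them. Its orbits on the first nine lines are triangles. It sends $(U,\pi)$ to $(U',\pi')$, where $\pi'$ differs from $\pi$ by a 3-cycle. After interchanging $U$ and $U'$ if necessary, these two lines meet if and only if $m_1(U)=m_2(U')$ and $m_2(U)=m_3(U')$ have a non-zero solution $(w,T)$. The determinant of this system is a non-zero constant times $U^2+UU'+U'^2-1$. It vanishes exactly when $U\ne U'$. Now use \ref{grid}.
\end{pf}

\begin{lem}\label{local}
{\rm i)} Over every $p$-adic field with $p\neq2$, there is a smooth cubic surface without rational points whose Galois group is generated by an element of type $2A_2$.

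{\rm ii)} Over $\Q_3$, there is such a surface for type $3A_2$.
\end{lem}

\begin{pf}
i) Let $L/k$ be unramified and $c$ a uniformizer. Then $f$ splits by Hensel's lemma. In a primitive solution of \eqref{norm}, $\ell$ is divisible by $c$, so $w$ is a unit. The two sides then have valuations $\ge3$ and $1$, which is absurd.

ii) Take $c=1/3$. The discriminant of $f$ is $-44$, a square in $\Q_3$. A root $U$ generates a totally ramified cyclic cubic extension $L$, and $v_L(U)=-1$. The norms of units form the subgroup of index three in $\Z_3^*$, which is $\pm(1+9\Z_3)$. Thus $4$ is not a norm. Since $\N(-U)=4c$, neither is $c$.

Suppose that $(\ell,w)$ is a non-zero solution. Then $\ell\ne0$, and we may scale it such that $v_L(\ell)\in\{-1,0,1\}$. Then $\ell$ is a $\Z_3$-linear combination of $U,1,U^{-1}$, whose traces are $0,3,3/4$. Hence $T=\Tr\ell\in3\Z_3$. The left hand side of \eqref{norm} has valuation $-1$, $0$ or $1$. The right hand side has valuation $\geq2$ if $3\mid w$, and $\le-4$ if $w\notin\Z_3$. So $w$ is a unit and
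$$\N(\ell/w)=c\,(1-T^2/w^2)\in c\,(1+9\Z_3).$$
This makes $c$ a norm, a contradiction.
\end{pf}

\begin{ttt}\label{SB}
We recall a classical argument. Suppose that a cubic surface $C$ over a number field $K$ has an invariant double-six. Over an extension $K'$ of degree at most two, $C$ blows down to a Severi--Brauer surface. The latter is trivial if $C$ has a point over an extension of degree prime to three, or has points everywhere locally. In either case, $C(K')\ne\emptyset$. The line through two conjugate points then shows $C(K)\ne\emptyset$.
\end{ttt}

\begin{pf}[Proof of Theorem \ref{B}]
Let $G_3$ be a Sylow 3-subgroup of $G$. We may assume $G_3\subseteq A\rtimes\Z/3$. Condition ii) says that $G_3$ fixes no line.

Suppose that $G_3$ fixes a line. Then it lies in $A$ and is trivial or generated by an element of type $A_2$. No orbit of such an element is a triangle. By Lemma \ref{groups}.i), $G$ stabilizes a line or a double-six. Moreover, a surface with group $G$ contains a line over an extension of degree prime to three. By \ref{SB}, it has a rational point.

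Conversely, suppose that $G_3$ fixes no line. We claim that it contains an element of type $2A_2$ or $3A_2$. An element of $G_3$ outside $A$ either has order three and fixes no line, or has a cube of type $3A_2$. A subgroup of $A$ whose non-zero elements are all of type $A_2$ lies in a coordinate axis, and so fixes a line. This proves the claim.

Having no $K_v$-rational point is an open condition on cubic forms. If $G$ contains an element of type $2A_2$, choose a finite place $v\notin\Sigma_0$ not dividing 2. Theorem \ref{A}.b), applied to the surface from Lemma \ref{local}.i), gives a surface with group $G$ and no $K_v$-rational point. This works over every number field.

Otherwise, we may assume $\sigma\in G$. Choose $v\mid3$ such that $[K_v:\Q_3]$ is prime to three. By Coray \cite{Cr}, a cubic surface without points over a $p$-adic field acquires none in an extension of degree prime to three. So, after a small perturbation, Lemma \ref{local}.ii) gives a point in $\M_{\langle\sigma\rangle}(K_v)$ whose surface has no $K_v$-rational point. As $\M_{\langle\sigma\rangle}$ is rational by Proposition \ref{quot}, we may approximate it by a $K$-rational point. The image of that point in $\M_G(K)$ belongs to the Brauer--Manin set. By Theorem \ref{A}.a), it may in turn be approximated at $v$ by points with Galois group $G$.

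In both cases, the points obtained are dense in a non-empty open subset of $\M_G(K_v)$. Hence they are Zariski dense.
\end{pf}

\section{Cubic surfaces violating the Hasse principle}

\noindent{\it The Brauer class.}

\begin{ttt}\label{class}
Suppose that $3\mid\#H^1(G,\Pi)$. Then $G$ stabilizes an ordered triplet of pairs of Steiner trihedra \cite[Section 3]{EJ2}. That is, we may assume $G\subseteq W(R)$.

The group $G\cap A$ lies in no coordinate plane. Otherwise it would fix a root, and hence a sixer, so that $\Pi$ would be a permutation module for a Sylow 3-subgroup of $G$. A vector space over $\F_3$ is not the union of three proper subspaces. So, after conjugating within $W(R)$, we may assume $\sigma\in G$.

The cocycle $g\mapsto g\omega_{i,0}-\omega_{i,0}$ on $W(R)$ takes values in $R_i$. By the description of the lines in \ref{grid}, its class $\fa\in H^1(W(R),\Pi)$ does not depend on $i$. We have $3\fa=0$. Further, $\fa$ vanishes on every subgroup whose image in some $W(R_i)$ has order at most two.

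The group $H^1(\langle\sigma\rangle,\Pi)=\Lambda/(1-\sigma)\Lambda^*$ is isomorphic to $\F_3^2$. In it, the image of $R$ is generated by $\fa$. The roots $\pm\alpha_a$ with $a_1+a_2+a_3=0$ form another system $R'=R'_1\perp R'_2\perp R'_3$ of type $3A_2$, and $\sigma$ rotates each $R'_i$. In the same way, $R'$ and all the $R'_i$ have one and the same cyclic image. Since $R+R'=\Lambda$, the two images are complementary. As $H^2(\langle\sigma\rangle,R'_i)=0$, we conclude that
\begin{equation}\label{gen}
H^1\big(\langle\sigma\rangle,\Pi/(R'_1+R'_2)\big)\cong\Z/3\quad\text{is generated by the image of }\fa.
\end{equation}
\end{ttt}

\begin{ttt}\label{eval}
Let $k$ be a finite completion of $K$. Let $\mathscr C\to B$ be a family of surfaces as in \ref{period}, with Galois action $\rho$, over a smooth $k$-variety and with smooth general fibre. Let $M$ be $\Pi$ or one of the $R_i$. Let $\mathscr U\subseteq\mathscr C$ be obtained by removing those singular points of fibres whose root system is not orthogonal to $M$.

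The classes in $M$ define line bundles $\mathscr L$ on $\mathscr U_{\overline k}$, up to pull-backs from the base. The bundles $\mathscr L\boxtimes\mathscr L^{-1}$ are canonical. They descend to a torsor over $\mathscr U\times_B\mathscr U$ under the torus dual to $M$. Its cup product with $\fa$ gives a locally constant function $\langle P,Q\rangle\in\Q/\Z$ on pairs of $k$-points in a common fibre $U$ of $\mathscr U$. With the right choice of sign,
$$\langle P,Q\rangle=\inv\big(\mathscr A(P)-\mathscr A(Q)\big)$$
for any $\mathscr A\in\Br U$ that lifts the image of $\fa$ in $H^1(k,\Pic U_{\overline k})$, see \cite[Section 4.1]{Sk}. On smooth fibres, the function therefore does not depend on $M$.

We say that $\fa$ is {\em constant\/} on a smooth surface $C$ if this function vanishes on $C(k)^2$. By properness, that is an open condition on $\wM_\rho(k)$. It holds if $\fa$ vanishes over $k$. It also holds if $\rho$ is unramified and $C$ has good reduction, since the torsor is then trivial at integral points by Lang's theorem.
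\end{ttt}

\begin{lem}\label{const}
There is some $u\in\fh_\rho(k)$ such that $C_u$ is smooth and $\fa$ is constant on $C_u$.
\end{lem}

\begin{pf}
Choose $u_0\in\fh_\rho(k)$ general among the forms vanishing on $R_1+R_2$. Then $C_{u_0}$ has exactly two singular points $S_1,S_2$, belonging to $R_1,R_2$. Apply \ref{eval} to the family $(C_u)$ with $M=R_i$, for $i=1,2$. The classes in $R_i$ are trivial on $C_{u_0}\setminus\{S_i\}$. So $\langle P,P_u\rangle=0$ for all $P\in C_u(k)$ in some neighbourhood of $C_{u_0}(k)\setminus\{S_i\}$ in the total space. The two neighbourhoods cover $C_{u_0}(k)$. By properness, they cover $C_u(k)$ for all $u$ near $u_0$. We take such a $u$ outside the root hyperplanes.
\end{pf}

\noindent{\it Tangential points.}

\begin{ttt}\label{tang}
Given a period map $\varphi$ on $Z$, define another one by
$$\varphi'(D)=(D\cdot\kappa)\,\varphi(\kappa)-2\varphi(D).$$
If $D$ is a line, $\varphi'(D)$ is the third point of $Z$ on the tangent at $\varphi(D)$. For $C=C(Z,\varphi)$, we write $C'=C(Z,\varphi')$. On $\Lambda$, we have $\varphi'=-2\varphi$. For the cuspidal section of $C_u$, we get $C'\cong C_u$.

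The first summand of $\varphi'$ factors through the trivial module $\Z$, and $3\fa=0$. Hence
\begin{equation}\label{same}
\varphi'_*\fa=\varphi_*\fa\quad\text{in }H^1(K,\Pic Z_{\overline K}).
\end{equation}
\end{ttt}

\begin{lem}\label{special}
Let $k$ be a $p$-adic completion of $K$ with $p>3$ and $\zeta\in k$, over which $\rho$ is unramified with Frobenius $\sigma$. Then there are $u\in\fh_\rho(k)$, a smooth plane section $Z$ of $C=C_u$, and $Q\in Z(k)$ such that $C$ and $C'$ are smooth, $\langle Q,P_u\rangle\ne0$, and $\fa$ is constant on $C'$.
\end{lem}

\begin{pf}
Let $a\in k$ be a unit that is not a cube, and $\chi$ the unramified cubic character. Consider the surface
$$C_*\colon\quad X_0X_1X_2=X_3^3-aX_0^3.$$
It has two rational singular points of type $A_2$. Its section $X_1=X_2$ is the elliptic curve $E\colon y^2=x^3-a$, with origin $O$. Frobenius acts on $E[2]$ with order three.

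\step{First}{The period map of $C_*$.}
Identify $(R_3')^*/2(R_3')^*$ with $E[2]$ as Galois modules. Let $\psi\colon\Pi\to E[2]$ be induced by orthogonal projection to $(R'_3)^*$, and put $\varphi_0(D)=(D\cdot\kappa)O+\psi(D)$. The roots in $\ker\varphi_0$ are those of $R'_1$ and $R'_2$. We claim that $C(E,\varphi_0)\cong C_*$ over $k$.

The lines on $C_*$ meet $E$ exactly in the points of $E[2]$. So a period map of $C_*$ has the same shape as $\varphi_0$, for a surjection $\Pi\to E[2]$ killing $\kappa$ and a system $2A_2$. Such a surjection is unique up to $W$, because $\Pi/(2\Pi+\Z\kappa+R_1'+R_2')$ has order four. Thus there is an isomorphism over $\overline k$ that is the identity on $E$. The only non-trivial automorphism of $C_*$ fixing $E$ pointwise interchanges $X_1$ and $X_2$, and hence the two singular points. These points are rational on both surfaces, so the isomorphism is defined over $k$.

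\step{Second}{A parabolic point.}
The cyclic algebra $(\chi,X_1/X_0)$ is unramified on the smooth locus of $C_*$, as the divisor of $X_1/X_0$ is a norm. On the affine conic $\Gamma\colon X_3=0$, $X_0\ne0$, the function $X_1/X_0$ takes all values in $k^*$. So the algebra is not constant there. The geometric Picard group of the smooth locus is $\Pi/(R_1'+R_2')$. By \eqref{gen}, the algebra lifts $\pm\fa$. Hence there is $P\in\Gamma(k)$ with $\langle O,P\rangle\ne0$.

The Hessian of $C_*$ is $X_3(X_0X_1X_2-3aX_0^3)=0$. It meets $C_*$ transversally along $\Gamma$. The tangent plane at $P$ cuts out the integral cubic $a\xi^2=X_3^3$, where $X_0=1$ and $\xi=X_1/X_1(P)-1$. By the implicit function theorem, every cubic surface close to $C_*$ has a $k$-point close to $P$ at which the tangent section is a cuspidal cubic.

\step{Third}{Deformation.}
Take $u_1$ as in Lemma \ref{const}. For small $\eta\in k^*$, put $\varphi_\eta=\varphi_0+\exp(\eta u_1)$, where $\exp$ is the exponential map of $E$. Then $C=C(E,\varphi_\eta)$ is smooth and close to $C_*$. By the second step and \ref{eval}, it has a cuspidal section whose cusp $\tilde P$ satisfies $\langle O,\tilde P\rangle\ne0$. By \ref{period}, $(C,\tilde P)\cong(C_u,P_u)$ for some $u\in\fh_\rho(k)$.

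On the other hand, $\varphi'_\eta(D)=(D\cdot\kappa)O+\exp(-2\eta u_1(D))$. Rescale $E$ to $y^2=x^3-a\eta^6$. As $\eta\to0$, the pair $(E,\varphi'_\eta)$ then tends to $(Z_0,\varphi_{-2u_1})$, with the Lie algebras suitably identified. So $C'$ tends to $C_{u_1}$ in $\wM_\rho(k)$, and $\fa$ is constant on $C'$ for small $\eta$. We take $Z=E$ and $Q=O$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{C}]
Suppose that $3\nmid\#H^1(G,\Pi)$. Then either this group is zero, so that there is no obstruction, or $G$ stabilizes a double-six \cite{SD2,EJ2}. In the latter case, the Hasse principle holds by \ref{SB}. Thus i) implies ii). For the converse, we are in the situation of \ref{class}.

\step{First}{The parameter space.}
The linear forms on the surfaces $C_u$ form a vector bundle of rank four over $\fh_\rho$. It is trivial, being an extension of the constant bundle $H^0(Z_0,\mathscr O(1))$ by a line bundle over affine space. So its total space is $B\cong\bA^{10}_K$. A general point of $B$ gives a surface $C=C_u$, a plane section $Z$, a period map $\varphi$, and the surface $C'$. Consider the subsets of $B$ where

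(1) $Z$ is not a geometrically integral curve,

(2) $u$ kills two non-proportional roots,

(3) $C$ is smooth, $Z$ is integral, and $2\varphi$ kills two non-proportional roots.

\noindent
We claim that their union has a closure $Y$ of codimension at least two. This is clear for (2). It holds for (1), since each $C_u$ contains only finitely many lines.

For (3), the pairs $(Z,\varphi|_\Lambda)$ in question depend on at most $1+4$ parameters. Here, cuspidal $Z$ do not occur, since $\mathbb G_a$ is torsion-free. Each pair determines the marked surface $C$ together with $Z$. The cuspidal sections of $C$ have their cusps on the Hessian curve, so $u$ depends on at most two more parameters. Scaling the linear form adds one. The total is at most eight, as claimed.

\step{Second}{The choice of a rational point.}
As $\sigma$ has odd order, Chebotarev's theorem gives a place $v_0$ as in Lemma \ref{special}. Let $\Sigma$ be a finite set of places containing $v_0$, the infinite places, the places above 2 and 3, and those ramified for $\rho$. Enlarge it so that the first step spreads out over the $\Sigma$-integers. Thus, for $v\notin\Sigma$, none of (1), (2), (3) holds at a point of the special fibre outside the reduction of $Y$.

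For each finite $v\in\Sigma$, we choose a non-empty open subset of $B(K_v)$ on which $C$, $C'$ and $Z$ are smooth, $Z(K_v)\ne\emptyset$, and $\fa$ is constant on $C'$. For $v\neq v_0$, we also require $\fa$ to be constant on $C$. Such a set exists near the point given by Lemma \ref{const} and the section $Z_0$, because $C'\cong C$ at that point. For $v_0$, we require instead that $\langle Q,P_u\rangle\ne0$ for some $Q\in Z(K_{v_0})$. This is possible by Lemma \ref{special}.

The complement of a closed subset of codimension at least two in affine space satisfies strong approximation away from the infinite places \cite[Proposition 3.6]{CX}. So there is a point of $B(K)$ that lies in the chosen open sets and, for all $v\notin\Sigma$, is integral with reduction outside $Y$. Fix such a point.

\step{Third}{The other places.}
Let $v\notin\Sigma$. The reduction of $Z$ is geometrically integral. By Lang's theorem, it has a smooth rational point, so $Z(K_v)\ne\emptyset$. We claim that $\fa$ is constant on both $C$ and $C'$.

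Let $g\in W(R)$ be the Frobenius. If $g$ is not of type $3A_2$, then $\fa$ vanishes over $K_v$ by \ref{class}. Otherwise, $g\alpha\ne\pm\alpha$ for every root $\alpha$. If the reduction of $u$ or of $2\varphi$ killed $\alpha$, it would kill $g\alpha$, too. Hence, by (2), $C$ has good reduction, and then, by (3), so does $C'$. The claim follows from \ref{eval}.

At an infinite place, the cubic curve $Z$ has a point and $\fa$ vanishes.

\step{Fourth}{The obstruction.}
Lift $\fa$ to classes $\mathscr A\in\Br C$ and $\mathscr A'\in\Br C'$, which is possible over a number field. Normalize $\mathscr A$ by $\mathscr A(P_u)=0$. The group $\Br Z/\Br K$ injects into $H^1(K,\Pic Z_{\overline K})$. So, by \eqref{same}, we may add a constant to $\mathscr A'$ to achieve $\mathscr A'|_Z=\mathscr A|_Z$.

Choose $Q_v\in Z(K_v)$ for all $v$, with $\langle Q_{v_0},P_u\rangle\ne0$. This is an adelic point on $C'$, and
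$$\sum_v\inv_v\mathscr A'(Q_v)=\sum_v\inv_v\mathscr A(Q_v)=\langle Q_{v_0},P_u\rangle\ne0.$$
Since $\mathscr A'$ is constant on every $C'(K_v)$, the sum has the same value at all adelic points of $C'$. So $C'$ has Galois action $\rho$, points everywhere locally, and an empty Brauer--Manin set.

Finally, the admissible points of $B(K)$ are dense in an open subset of $B(K_{v_0})$. The rational map from $B$ to $\wM_\rho$ given by $C'$ is dominant, as one sees for $Z=Z_0$. Hence the surfaces $C'$ are Zariski dense in the moduli scheme.
\end{pf}

\end{document}
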